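\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\SEM}{\mathfrak{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\ww}{\mathfrak{w}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Der}{\delta^r}
\newcommand{\evol}{\mathrm{evol}}
\newcommand{\Evol}{\mathrm{Evol}}
\newcommand{\lip}{\mathrm{lip}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eu}{\mathrm{e}}
\renewcommand{\labelenumi}{\arabic{enumi})}

\newtheorem{theorem}{Theorem}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\newtheorem{proposition}{Proposition}
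\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Short Proof of the Regularity Theorem for Lie Groups\\ with Asymptotic Estimate Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Hanusch says that a Lie group $G$ with asymptotic estimate Lie algebra $\mg$ is $C^\infty$-regular exactly when $G$ is locally $\mu$-convex and both $G$ and $\mg$ are Mackey complete. It rests on two statements: $C^\infty$-continuity of the evolution map implies $C^0$-continuity in this class, and constricted Lie groups are $k$-confined. We give short proofs of both, under the original hypotheses. A change of seminorm allows us to bound the adjoint action by Gr\"onwall's inequality, and an induction with the Leibniz rule extends the bound to all derivatives. No series expansions and no combinatorics are needed.
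\end{abstract}

\tableofcontents

\section{Introduction}
A Lie group $G$ modeled over a locally convex space is regular in the sense of Milnor \cite{MIL} if each smooth curve in its Lie algebra $\mg$ is the logarithmic derivative of a curve in $G$ starting at the identity, whose endpoint depends smoothly on the given curve. According to a recent preprint of Han and Saluta \cite{HS}, completeness of the modeling space does not guarantee this. General criteria were found by Gl\"ockner \cite{HGGG} and Hanusch \cite{RGM}. Building on them, Hanusch \cite{AEH} characterized regularity for asymptotic estimate Lie algebras, in which nested brackets of any length are controlled by a single seminorm. The work in \cite{AEH} consists in proving two statements:
\begin{enumerate}
\item If $\mg$ is asymptotic estimate and the evolution map is $C^\infty$-continuous, then it is $C^0$-continuous.
\item If $\mg$ is constricted, which is a weaker assumption, then $G$ satisfies the integrability condition called $k$-confinedness.
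\end{enumerate}
For both, the adjoint action is approximated there by composites of truncated exponential series. For 1), the higher derivatives of the logarithmic derivative of an $n$-fold product of curves are then written out and their terms are counted. The growth of this count is offset by subdividing and rescaling the curves. The later paper \cite{LAX} offers an expansion of the adjoint action in iterated integrals, and refers to \cite{AEH} for 1). We know of no other proof of 1).

Here these constructions are replaced by two observations.
\begin{itemize}
\item Taking a supremum over nested brackets produces a seminorm $\uu$ for which the relevant operators $\ad_X$ are bounded \emph{from $\uu$ to $\uu$}. Gr\"onwall's inequality then bounds the adjoint action, and such bounds can be multiplied.
\item For a product $\mu$ of curves, a $C^q$-bound for $\Ad_\mu$ gives a $C^q$-bound for the logarithmic derivative of $\mu$, and the two together give a $C^{q+1}$-bound for $\Ad_\mu$. The number of factors never enters this induction.
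\end{itemize}
Applied to the curve $t\mapsto \Xi^{-1}(tX_1)\cdots\Xi^{-1}(tX_n)$, with $\Xi$ a chart, the second observation yields local $\mu$-convexity directly.

Several ingredients are borrowed. The supremum is the classical renorming device for bounded semigroups of operators, cf.\ \cite{RS}. For submultiplicative brackets, Gr\"onwall's inequality is already used in \cite{RGM}. The idea of treating 1) through pointwise products of curves is Hanusch's \cite{RGM,AEH}, and so are the approximating curves in Sect.~\ref{sec:int}. Our proofs of 1) and 2) require only basic differential calculus. To pass from them to the regularity theorem, we quote two general theorems from \cite{RGM}, which serve the same purpose in \cite{AEH}.

The sections have the following contents:
\begin{itemize}
\item Sect.~\ref{sec:results} states the results, and deduces the regularity theorem from 1) and 2).
\item Sect.~\ref{sec:prelim} collects definitions and standard estimates.
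\item Sect.~\ref{sec:adj} bounds the adjoint action.
\item Sect.~\ref{sec:int} proves 2), and Sect.~\ref{sec:cont} proves 1).
\end{itemize}

\section{Precise Statement of the Results}\label{sec:results}
Throughout, $G$ is a Lie group as in \cite{HG}, with identity $e$. Its modeling space $E$ is Hausdorff and locally convex, but need not be complete. We write $\SEM$ for the set of continuous seminorms on $E$. A chart $\Xi\colon \U\to\V$ around $e$, with $\Xi(e)=0$ and $\V$ convex, is fixed, and $\dd_e\Xi$ is used to identify $\mg$ with $E$. The $C^k$-topology on curves $\phi\colon[0,1]\to\mg$ is given by the seminorms
\[
\pp^q_\infty(\phi):=\max_{0\le j\le q}\ \sup_{t}\ \pp\big(\phi^{(j)}(t)\big)\qquad (\pp\in\SEM,\ q\in\NN,\ q\le k),
\]
and we abbreviate $\pp_\infty:=\pp_\infty^0$. The space $C^\lip([0,1],\mg)$ of curves that are Lipschitz for each $\pp\in\SEM$ carries the $C^0$-topology.

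With $\mathrm R_g$ the right translation by $g$, the right logarithmic derivative of a $C^1$-curve $\mu$ in $G$ is $\Der\mu:=\dd_\mu \mathrm R_{\mu^{-1}}(\dot\mu)$. It determines $\mu$ up to a right translation, so that
\[
\evol(\Der\mu):=\mu(1)\mu(0)^{-1}\qquad\text{for}\qquad \mu\in C^1([0,1],G)
\]
is well defined. For $k\in\NN\sqcup\{\lip,\infty\}$, let $\evol_k$ be the restriction of $\evol$ to the $C^k$-curves in its domain. We call $G$
\begin{itemize}
\item \emph{$k$-continuous} if $\evol_k$ is continuous,
\item \emph{$C^k$-semiregular} if $\evol_k$ is defined on all of $C^k([0,1],\mg)$,
\item \emph{$C^k$-regular} if it is $C^k$-semiregular and $\evol_k$ is smooth (of class $C^1$ for $k=\lip$, following \cite{AEH}).
\end{itemize}
Moreover, $G$ is \emph{locally $\mu$-convex} \cite{HGGG} if each $\uu\in\SEM$ admits $\uu\le\oo\in\SEM$ such that
\begin{equation}\label{eq:mu}
(\uu\circ\Xi)\big(\Xi^{-1}(X_1)\cdots\Xi^{-1}(X_n)\big)\le \oo(X_1)+\dots+\oo(X_n)
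\end{equation}
whenever the right side is at most $1$. It is part of the condition that the left side is then defined.

\subsection{State of the Art}
The following are the two results that we quote. Neither makes an assumption on the Lie bracket. The completeness notions and confinedness are defined in Sect.~\ref{sec:compl}.

\begin{quoted}[{\cite[Theorem 3]{RGM}}]\label{thm:A}
Let $G$ be locally $\mu$-convex. If $G$ is sequentially complete and $0$-confined, it is $C^0$-semiregular. For $k\in\NN_{\ge1}\sqcup\{\lip,\infty\}$, it is $C^k$-semiregular if and only if it is Mackey complete and $k$-confined.
\end{quoted}

\begin{quoted}[{\cite[Theorem 4 and Corollary 13]{RGM}}]\label{thm:B}
Let $G$ be $k$-continuous and $C^k$-semiregular. For $k=0$, it is $C^k$-regular if and only if $\mg$ is integral complete. For $k\in\NN_{\ge1}\sqcup\{\lip,\infty\}$, it is $C^k$-regular if and only if $\mg$ is Mackey complete.
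\end{quoted}

Write $\ad_X:=[X,\cdot\,]$. The bracket conditions of \cite{AEH} are as follows.
\begin{itemize}
\item $G$ (or $\mg$) is \emph{asymptotic estimate} if each $\vv\in\SEM$ admits $\vv\le\ww\in\SEM$ with
\begin{equation}\label{eq:AE}
\vv(\ad_{X_1}\cdots\ad_{X_n}Y)\le\ww(X_1)\cdots\ww(X_n)\,\ww(Y)\qquad\forall\, n\ge1,\ X_i,Y\in\mg .
\end{equation}
\item $G$ (or $\mg$) is \emph{constricted} if for each $\vv\in\SEM$ and each metrizable compact set $M\subseteq\mg$, there are $C>0$ and $\vv\le\ww\in\SEM$ with
\begin{equation}\label{eq:con}
\vv(\ad_{X_1}\cdots\ad_{X_n}Y)\le C^n\,\ww(Y)\qquad\forall\, n\ge1,\ X_i\in M,\ Y\in\mg .
\end{equation}
\end{itemize}
The first condition implies the second, since $\ww$ is bounded on $M$.

\subsection{Statement of the Results}
The statements in this subsection are due to Hanusch \cite{AEH}. Our contribution lies in the proofs of the first two, given in Sect.~\ref{sec:cont} and Sect.~\ref{sec:int} respectively.

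\begin{theorem}\label{thm:cont}
For an asymptotic estimate Lie group, $\infty$-continuity, local $\mu$-convexity, and $0$-continuity are equivalent.
\end{theorem}

\begin{proposition}\label{prop:conf}
A constricted Lie group is $k$-confined for all $k\in\NN\sqcup\{\lip,\infty\}$.
\end{proposition}

Proposition~\ref{prop:conf} removes the confinedness hypothesis from Theorem~\ref{thm:A}:

\begin{corollary}\label{cor:semi}
Let $G$ be constricted and locally $\mu$-convex. Then sequential completeness of $G$ implies $C^0$-semiregularity. For each $k\in\NN_{\ge1}\sqcup\{\lip,\infty\}$, Mackey completeness of $G$ is equivalent to $C^k$-semiregularity.
\end{corollary}

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item Let $G$ be constricted, locally $\mu$-convex and sequentially complete, with $\mg$ integral complete. Then $G$ is $C^0$-regular.
\item Let $G$ be asymptotic estimate. Then $G$ is $C^\infty$-regular if and only if $G$ is locally $\mu$-convex and both $G$ and $\mg$ are Mackey complete. These conditions imply $C^k$-regularity for all $k\in\NN_{\ge1}\sqcup\{\lip,\infty\}$.
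\end{enumerate}
\end{theorem}
\begin{proof}
A locally $\mu$-convex group is $0$-continuous (Lemma~\ref{lem:easy} below), hence $k$-continuous for every $k$. So Corollary~\ref{cor:semi} and Theorem~\ref{thm:B} give 1), and show that the conditions in 2) imply $C^k$-regularity for the listed $k$.

Conversely, let $G$ be asymptotic estimate and $C^\infty$-regular. It is $\infty$-continuous, hence locally $\mu$-convex by Theorem~\ref{thm:cont}. Now $G$ is Mackey complete by Corollary~\ref{cor:semi}, and $\mg$ is Mackey complete by Theorem~\ref{thm:B}.
\end{proof}

\section{Preliminaries}\label{sec:prelim}
\subsection{The Logarithmic Derivative}
A $C^k$-curve on a compact interval means the restriction of a $C^k$-curve on a larger open interval. Products and inverses of curves are taken pointwise. For $C^1$-curves $\mu,\nu$ in $G$ and $\chi$ in $\mg$, we have the standard identities
\begin{gather}
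\Der(\mu\nu)=\Der\mu+\Ad_\mu\Der\nu,\qquad\quad \Der(\mu^{-1}\nu)=\Ad_{\mu^{-1}}(\Der\nu-\Der\mu),\label{eq:prod}\\
\partial_t(\Ad_\mu\chi)=[\Der\mu,\Ad_\mu\chi]+\Ad_\mu\dot\chi .\label{eq:ad}
\end{gather}
The first line is the product rule in $G$. For the second, write $\mu(t+h)=\big(\mu(t+h)\mu(t)^{-1}\big)\mu(t)$ and use that $g\mapsto\Ad_gY$ has differential $X\mapsto[X,Y]$ at $e$. We also use the mean value estimate $\pp(\chi(t)-\chi(s))\le\int_s^t\pp(\dot\chi)$ for $s\le t$ and $\pp\in\SEM$.

The map $\omega\colon\V\times E\to E$, $\omega(x,X):=\dd\mathrm R_{\Xi^{-1}(x)^{-1}}(\dd_x\Xi^{-1}(X))$, is smooth and linear in $X$, with $\omega(0,X)=X$. The inverses $\upsilon(x,\cdot):=\omega(x,\cdot)^{-1}$ likewise form a smooth map $\upsilon$, and
\begin{equation}\label{eq:chart}
\partial_t(\Xi\circ\mu)=\upsilon(\Xi\circ\mu,\Der\mu)
\end{equation}
holds for $C^1$-curves $\mu$ in $\U$. The straight lines of the chart are
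\[
\gamma_X(t):=\Xi^{-1}(tX),\qquad\text{with}\qquad \Der\gamma_X(t)=\omega(tX,X)\qquad (tX\in\V).
\]

\subsection{Some Estimates}
\begin{lemma}\label{lem:tube}
Let $T$ be a topological space, $K\subseteq T$ compact, and $F\colon T\times E\to E$ continuous and linear in the second argument. For each $\vv\in\SEM$, there are an open set $O\supseteq K$ and $\vv\le\ww\in\SEM$ with $\vv(F(x,X))\le\ww(X)$ for $x\in O$ and $X\in E$.
\end{lemma}
\begin{proof}
The open set $\{\vv\circ F<1\}$ contains $K\times\{0\}$, hence a set $O\times\{\ww\le1\}$ with $O,\ww$ as stated. The inequality follows by homogeneity.
\end{proof}

\begin{lemma}\label{lem:lines}
For $\ww\in\SEM$ and $q\in\NN$, there is $\ww\le\oo\in\SEM$ such that $\oo(X)\le1$ implies $X\in\V$ and $\ww^q_\infty(\Der\gamma_X|_{[0,1]})\le\oo(X)$.
\end{lemma}
\begin{proof}
Put $F_j((x,Z),X):=\partial_s^j|_{s=0}\,\omega(x+sZ,X)$, so that $(\Der\gamma_X)^{(j)}(t)=F_j((tX,X),X)$. Apply Lemma~\ref{lem:tube} to $F_0,\dots,F_q$, with $T=\V\times E$ and $K=\{(0,0)\}$. This gives a neighbourhood $O\subseteq T$ of $(0,0)$ and $\oo\ge\ww$ with $\ww(F_j(\,\cdot\,,X))\le\oo(X)$ on $O$ for $j\le q$. Now enlarge $\oo$ so that $\{\oo\le1\}\times\{\oo\le1\}\subseteq O$.
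\end{proof}

\subsection{Completeness and Approximation}\label{sec:compl}
The definitions here are those of \cite{RGM}. Consider numbers $d_\pp(m,n)$, defined for $\pp\in\SEM$ and large $m,n$. The \emph{Cauchy condition} asks that $d_\pp(m,n)\to0$ as $m,n\to\infty$, for each $\pp$. The \emph{Mackey-Cauchy condition} asks for numbers $0\le\lambda_{m,n}\to0$, independent of $\pp$, and constants $c_\pp,l_\pp$ with $d_\pp(m,n)\le c_\pp\lambda_{m,n}$ for $m,n\ge l_\pp$. Cauchy and Mackey-Cauchy sequences are defined by taking
\[
d_\pp(m,n)=(\pp\circ\Xi)(g_m^{-1}g_n)\quad\text{in } G,\qquad\quad d_\pp(m,n)=\pp_\infty(\phi_m-\phi_n)\quad\text{for curves in }\mg .
\]
The group $G$ is \emph{sequentially complete} (\emph{Mackey complete}) if all its Cauchy (Mackey-Cauchy) sequences converge. For $\mg$, these terms refer to the additive group. We call $\mg$ \emph{integral complete} if each continuous curve $[0,1]\to\mg$ has a Riemann integral in $\mg$.

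A map $\phi\colon[0,1]\to\mg$ is \emph{piecewise integrable} if there are $0=t_0<\dots<t_n=1$ and $\mu_p\in C^1([t_p,t_{p+1}],G)$ with $\mu_p(t_p)=e$ and $\phi=\Der\mu_p$ on $(t_p,t_{p+1})$. Its product integral is
\begin{equation}\label{eq:pw}
\Evol(\phi)(t):=\mu_p(t)\,\mu_{p-1}(t_p)\cdots\mu_0(t_1)\qquad\text{for}\quad t\in[t_p,t_{p+1}].
\end{equation}
A sequence $(\phi_n)$ of such maps is \emph{tame} if each $\vv\in\SEM$ admits $\vv\le\ww\in\SEM$ with $\vv\circ\Ad_{\Evol(\phi_n)(t)^{-1}}\le\ww$ for all $n$ and $t$. Finally, $G$ is \emph{$k$-confined} if each $\phi\in C^k([0,1],\mg)$ is the uniform limit of a tame sequence that is Cauchy (for $k=0$) or Mackey-Cauchy (for $k\in\NN_{\ge1}\sqcup\{\lip,\infty\}$).

\section{The Adjoint Action}\label{sec:adj}
The next lemma is the only place where brackets of unbounded length are estimated.

\begin{lemma}\label{lem:renorm}
Suppose that \eqref{eq:con} holds for a set $M\subseteq\mg$, a constant $C>0$, and $\vv\le\ww\in\SEM$. Then there is a seminorm $\uu$ with $\vv\le\uu\le\ww$ and
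\[
\uu([X,Y])\le C\,\uu(Y)\qquad\forall\, X\in M,\ Y\in\mg .
\]
If \eqref{eq:AE} holds for $\vv\le\ww$, there is a seminorm $\uu$ with $\vv\le\uu\le\ww$ and
\begin{equation}\label{eq:module}
\uu([X,Y])\le\ww(X)\,\uu(Y)\qquad\forall\, X,Y\in\mg .
\end{equation}
\end{lemma}
\begin{proof}
Define
\[
\uu(Y):=\sup\big\{C^{-n}\,\vv(\ad_{X_1}\cdots\ad_{X_n}Y)\ \big|\ n\ge0,\ X_1,\dots,X_n\in M\big\}.
\]
The term $n=0$ gives $\vv\le\uu$, and \eqref{eq:con} gives $\uu\le\ww$. For $X\in M$, each term in the supremum for $[X,Y]$ is $C$ times a term in the supremum for $Y$. For the second assertion, take $M=\{\ww\le1\}$ and $C=1$, and use homogeneity in $X$.
\end{proof}

\begin{lemma}\label{lem:gron}
Let $\uu\in\SEM$, $c\ge0$, and $\mu\in C^1([a,b],G)$ with $\mu(a)=e$. If $\uu([\Der\mu(t),Y])\le c\,\uu(Y)$ for all $t$ and $Y$, then
\[
\uu\circ\Ad_{\mu(t)^{\pm1}}\le \eu^{c(b-a)}\,\uu\qquad\forall\, t\in[a,b].
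\]
\end{lemma}
\begin{proof}
Fix $Y\in\mg$ and put $f(t):=\uu(\Ad_{\mu(t)}Y)$. By \eqref{eq:ad} and the mean value estimate, $|f(t)-f(s)|\le c\int_s^tf$ for $s\le t$. Gr\"onwall's inequality, applied forwards from $a$ and backwards from $t$, gives
\[
f(t)\le\eu^{c(b-a)}f(a)\qquad\text{and}\qquad f(a)\le\eu^{c(b-a)}f(t).
\]
The first inequality is the claim for $\mu(t)$. The second is the claim for $\mu(t)^{-1}$, once $Y$ is replaced by $\Ad_{\mu(t)^{-1}}Y$.
\end{proof}

\begin{remark}
Although we will not need this, Lemma~\ref{lem:renorm} shows that a locally convex Lie algebra is asymptotic estimate if and only if its topology is generated by submultiplicative seminorms. Indeed, in \eqref{eq:module} let $\nn(X)\le\ww(X)$ be the least constant with $\uu\circ\ad_X\le\nn(X)\,\uu$. Then $\nn$ is a seminorm, and the Jacobi identity gives $\nn([X,Y])\le2\,\nn(X)\nn(Y)$. Hence $\mm:=\uu+2\nn$ satisfies $\vv\le\mm\le3\ww$ and
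\[
\mm([X,Y])\le\nn(X)\uu(Y)+4\,\nn(X)\nn(Y)\le\mm(X)\,\mm(Y).
\]
The converse is immediate. In particular, for Lie algebras the definitions of ``asymptotic estimate'' in \cite{AEH} and \cite{CSP} agree, and Question 6.1 in (the arXiv version of) \cite{CSP} has a negative answer.\hfill$\ddagger$
\end{remark}

\section{Integrability}\label{sec:int}
We approximate by polygons made of the lines $\gamma_X$, as in \cite[Lemma 29]{RGM}.

\begin{proof}[Proof of Proposition~\ref{prop:conf}]
Let $\phi\in C^0([0,1],\mg)$. Since $\im[\phi]$ is bounded, there is $N\ge1$ with $[0,1/N]\cdot\im[\phi]\subseteq\V$. Define
\[
\Phi\colon[0,1/N]\times[0,1]\to\mg,\qquad (s,t)\mapsto\omega(s\phi(t),\phi(t))=\Der\gamma_{\phi(t)}(s).
\]
Both $\Phi$ and $\partial_s\Phi$ are continuous, and $\Phi(0,t)=\phi(t)$. The set $M:=\im[\Phi]$ is compact and metrizable, being a Hausdorff continuous image of a compact metric space. For $n\ge N$, put $t_p:=p/n$ and
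\[
\phi_n(t):=\Phi(t-t_p,t_p)\qquad\text{for}\quad t\in[t_p,t_{p+1}),
\]
where the last interval is taken closed. Then $\phi_n$ is piecewise integrable, with pieces $\mu_p(t)=\gamma_{\phi(t_p)}(t-t_p)$, and each $\Der\mu_p$ takes values in $M$.

For $\pp\in\SEM$, the mean value estimate gives
\[
\pp_\infty(\phi_n-\phi)\le\frac1n\max(\pp\circ\partial_s\Phi)+\sup_{|t-t'|\le1/n}\pp(\phi(t)-\phi(t')).
\]
So $(\phi_n)$ converges uniformly to $\phi$, and is Cauchy. If $\phi$ is Lipschitz, in particular if it is $C^1$, the right side is at most $c_\pp/n$ for a constant $c_\pp$. Then $(\phi_n)$ is Mackey-Cauchy, with $\lambda_{m,n}=1/m+1/n$.

To see that $(\phi_n)$ is tame, let $\vv\in\SEM$. Take $C,\ww$ as in \eqref{eq:con} and $\uu$ as in Lemma~\ref{lem:renorm}. Lemma~\ref{lem:gron} gives $\uu\circ\Ad_{\mu_p(t)^{-1}}\le\eu^{C/n}\uu$. The product \eqref{eq:pw} has at most $n$ factors, so
\[
\vv\circ\Ad_{\Evol(\phi_n)(t)^{-1}}\le\eu^{C}\uu\le\eu^C\ww .\qedhere
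\]
\end{proof}

\section{Continuity of the Integral}\label{sec:cont}
Theorem~\ref{thm:cont} will follow from an estimate for products that is uniform in the number of factors.

\begin{proposition}\label{prop:prod}
Let $G$ be asymptotic estimate, $q\in\NN$, and $\vv\in\SEM$. There is $\vv\le\ww\in\SEM$ with the following property. If $n\ge0$ and $\mu_1,\dots,\mu_n\in C^\infty([0,1],G)$ start at $e$ and satisfy $\sum_i\ww^q_\infty(\Der\mu_i)\le1$, then $\mu:=\mu_1\cdots\mu_n$ satisfies
\begin{align}
\vv^q_\infty(\Ad_\mu\chi)&\le\ww^q_\infty(\chi)\qquad\forall\,\chi\in C^\infty([0,1],\mg),\label{eq:a}\\
\vv^q_\infty(\Der\mu)&\le\textstyle\sum_i\ww^q_\infty(\Der\mu_i).\label{eq:b}
\end{align}
\end{proposition}

We prove this in Sect.~\ref{sec:ind}, after deducing the theorem.

\subsection{The Main Result}
The following implication holds for every Lie group. It is part of \cite[Theorem 1]{RGM}, and we include a proof to keep Theorem~\ref{thm:cont} independent of quoted results.

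\begin{lemma}\label{lem:easy}
A locally $\mu$-convex Lie group is $0$-continuous.
\end{lemma}
\begin{proof}
Let $\uu\le\oo$ be as in \eqref{eq:mu}, and let $\mu\in C^1([0,1],G)$ satisfy $\oo_\infty(\Der\mu)<1$. After extending $\mu$, the map $F(s,t):=\Xi(\mu(t+s)\mu(t)^{-1})$ is $C^1$ near $\{0\}\times[0,1]$, with $F(0,t)=0$ and $\partial_sF(0,t)=\Der\mu(t)$. By compactness, $\oo\circ\partial_sF\le1$ on $[0,1/n]\times[0,1]$ for some $n$. Thus $X_p:=F(1/n,p/n)$ satisfies $\oo(X_p)\le1/n$. Since $\evol(\Der\mu)=\Xi^{-1}(X_{n-1})\cdots\Xi^{-1}(X_0)$, we get $(\uu\circ\Xi)(\evol(\Der\mu))\le1$ from \eqref{eq:mu}. Hence $\evol_0$ is continuous at $0$.

For $C^1$-curves $\mu,\nu$ starting at $e$, \eqref{eq:prod} gives
\[
\evol(\Der\mu)^{-1}\,\evol(\Der\nu)=\evol\big(\Ad_{\mu^{-1}}(\Der\nu-\Der\mu)\big).
\]
The map $\chi\mapsto\Ad_{\mu^{-1}}\chi$ is $C^0$-continuous by Lemma~\ref{lem:tube}, with $K=\im[\mu^{-1}]$. So $\evol_0$ is continuous at $\Der\mu$.
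\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Clearly $0$-continuity implies $\infty$-continuity. By Lemma~\ref{lem:easy}, it remains to show that $\infty$-continuity implies local $\mu$-convexity.

Let $\uu\in\SEM$. Lemma~\ref{lem:tube} provides an identity neighbourhood $O\subseteq\U$ and $\uu\le\vv\in\SEM$ with
\begin{equation}\label{eq:O}
\uu(\upsilon(\Xi(g),X))\le\vv(X)\qquad\forall\, g\in O,\ X\in\mg .
\end{equation}
By $\infty$-continuity, we can enlarge $\vv$ and find $q\in\NN$ such that $\evol(\phi)\in O$ for all $\phi$ in the domain of $\evol_\infty$ with $\vv^q_\infty(\phi)\le1$. Choose $\ww$ for $(q,\vv)$ by Proposition~\ref{prop:prod}, and then $\oo$ by Lemma~\ref{lem:lines}.

Suppose that $\sigma:=\oo(X_1)+\dots+\oo(X_n)\le1$, and consider
\[
\mu(t):=\Xi^{-1}(tX_1)\cdots\Xi^{-1}(tX_n),\qquad t\in[0,1].
\]
Lemma~\ref{lem:lines} and \eqref{eq:b} give $\vv^q_\infty(\Der\mu)\le\sigma\le1$, whence $\mu(1)\in O$. The same argument for $tX_1,\dots,tX_n$ shows that $\mu(t)\in O$ for every $t\in[0,1]$. Therefore, by \eqref{eq:chart} and \eqref{eq:O},
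\[
(\uu\circ\Xi)(\mu(1))\le\int_0^1\vv(\Der\mu(t))\,\dd t\le\sigma .
\]
This is \eqref{eq:mu}.
\end{proof}

\subsection{The Product Estimate}\label{sec:ind}
\begin{proof}[Proof of Proposition~\ref{prop:prod}]
By \eqref{eq:prod},
\[
\Der\mu=\sum_{i=1}^n\Ad_{\mu_1\cdots\mu_{i-1}}\Der\mu_i .
\]
The hypothesis on $(\mu_1,\dots,\mu_n)$ is inherited by its initial segments. So if $\ww$ yields \eqref{eq:a} for all tuples satisfying the hypothesis, it also yields \eqref{eq:b}. We prove \eqref{eq:a} by induction on $q$, for all $\vv$ simultaneously.

Let $q=0$. Take $\ww$ as in \eqref{eq:AE} and $\uu$ as in \eqref{eq:module}. Lemma~\ref{lem:gron} gives $\uu\circ\Ad_{\mu_i(t)}\le\exp(\ww_\infty(\Der\mu_i))\,\uu$. If $\sum_i\ww_\infty(\Der\mu_i)\le1$, multiplying these bounds gives $\vv\circ\Ad_{\mu(t)}\le\eu\,\uu\le3\ww$. Hence $3\ww$ has the required property.

Now assume the proposition for $q$, and let $\vv\in\SEM$. By continuity of the bracket, there is $\vv\le\pp\in\SEM$ with $\vv([X,Y])\le\pp(X)\pp(Y)$ for all $X,Y$. Let $\ww$ be the seminorm that the proposition provides for $(q,\pp)$. If $\sum_i\ww^q_\infty(\Der\mu_i)\le1$, then $\pp^q_\infty(\Der\mu)\le1$ by \eqref{eq:b}. Thus \eqref{eq:ad}, the Leibniz rule, and \eqref{eq:a} give
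\[
\vv^q_\infty\big(\partial_t(\Ad_\mu\chi)\big)\le2^q\,\pp^q_\infty(\Der\mu)\,\pp^q_\infty(\Ad_\mu\chi)+\pp^q_\infty(\Ad_\mu\dot\chi)\le(2^q+1)\,\ww^{q+1}_\infty(\chi).
\]
Since also $\vv_\infty(\Ad_\mu\chi)\le\ww^q_\infty(\chi)$, the seminorm $(2^q+1)\,\ww$ has the required property for $(q+1,\vv)$.
\end{proof}

\end{document}
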